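\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{question}[lem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sal}{Sal}
\DeclareMathOperator{\dSal}{dSal}
\DeclareMathOperator{\id}{id}

\title{Non-linear characteristic varieties of oriented matroids}
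\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct oriented matroids whose Salvetti complexes have characteristic
varieties that are not unions of translated subtori. Thus the structure
theorem of Arapura and Budur--Wang does not extend from hyperplane
arrangements to oriented matroids, and a Salvetti complex need not have the
homotopy type of a smooth quasi-projective variety. More precisely, every
subvariety of a torus which is defined over $\Q$ and stable under inversion
occurs, up to finitely many torsion cosets, as the intersection of such a
characteristic variety with a translated subtorus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected space with the homotopy type of a finite CW-complex.
Its characteristic varieties are the subvarieties
\[
V^q_d(X)=\{\chi\in\Hom(\pi_1(X),\C^*)\mid \dim H^q(X,\C_\chi)\ge d\}
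\]
of the character torus. When $X$ is a smooth complex quasi-projective
variety, each of them is a finite union of \emph{torsion cosets}, that is, of
subtori translated by characters of finite order. This structure theorem goes
back to Arapura \cite{Ar}, and was proved in this generality by Budur and Wang
\cite{BW}. It underlies much of what is known about rank one local systems on
complements of hyperplane arrangements.

The complement of a complexified real arrangement is homotopy equivalent to a
finite complex $\Sal(\M)$, built by Salvetti \cite{Sa} from the oriented
matroid $\M$ of the arrangement. This complex is defined for every oriented
matroid, and a good part of the theory survives without a realization. The
cohomology ring of $\Sal(\M)$ is the Orlik--Solomon algebra \cite{GR},
\cite{BZ}, supersolvable oriented matroids are aspherical \cite{Mu}, and there
is a Milnor fibration \cite{MY}. This raises the question whether the
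structure theorem, too, is a fact about oriented matroids. We show that it is
not.

\begin{mthm}\label{thm:main}
There exist oriented matroids $\M$ for which some characteristic variety of
$\Sal(\M)$ has an irreducible component that is not a translate of a subtorus.
In particular, $\Sal(\M)$ is not homotopy equivalent to any smooth complex
quasi-projective variety.
\end{mthm}

Two restrictions do hold for all oriented matroids. The characteristic
varieties are defined over $\Q$. They are also stable under
$\chi\mapsto\chi^{-1}$, because $\Sal(\M)$ has a ``complex conjugation'' acting
by $-1$ on first homology. Our second result says that, for slices by
subtori, there is essentially no other restriction.

\begin{mthm}\label{thm:univ}
Let $Z\subset\T=(\C^*)^m$ be a Zariski closed subset, defined over $\Q$ and
stable under $t\mapsto t^{-1}$. Then there exist integers $q,d\ge1$, an
oriented matroid $\M$ of rank $q+2$, and an embedding
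\[
\iota\colon\T\to\Hom(\pi_1(\Sal(\M)),\C^*),\qquad \iota(t)=\rho\cdot\varphi(t),
\]
with $\varphi$ a homomorphism of tori and $\rho^2=1$, such that
$\iota^{-1}(V^q_d(\Sal(\M)))$ and $Z$ coincide outside a finite union of
torsion cosets of positive codimension in $\T$.
\end{mthm}

The closest earlier result is due to Delucchi and Falk \cite{DF}. They used
resonance varieties to show that the group of a non-Pappus oriented matroid is
not an arrangement group. Non-linear characteristic varieties were found by
Matei and Suciu \cite{MS} for arrangements of real planes in $\R^4$, and by
Suciu \cite{Su2} for Hurwitz curves. Those spaces do not come from oriented
matroids. Theorem~\ref{thm:univ} is in the spirit of Mn\"ev's universality
theorem \cite{Mn}, but it concerns the topology of a single oriented matroid
rather than a space of realizations.

Our examples are glued from real arrangements. We start with a product $X$ of
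punctured lines. A linear deformation of $X$ can single out a vector in its
twisted cohomology, namely the one fixed by the monodromy. Different
deformations require incompatible positions of the punctures, and for this
reason the resulting configuration of vectors can vary with the local system
(\S\ref{sec:examples}). An oriented matroid sees only the order of the
punctures, so all these deformations can be combined into one oriented matroid.
We do this in such a way that its cohomology jumps when the vectors become
linearly dependent (\S\ref{sec:jump}). Linear algebra then gives both theorems
(\S\ref{sec:nonlinear}). The degree $q$ produced in this way is very large, and
we obtain no information about $q=1$.

\section{Salvetti complexes and fibered arrangements}
\label{sec:prelim}

In this section we fix conventions and prove two general lemmas.

\subsection{Salvetti complexes}
We describe an oriented matroid $\M$ by its covectors, see \cite{BLSWZ}.
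Consider the pairs $(F,T)$, where $T$ is a tope and $F\le T$ is a covector. Put
$(G,T')\le(F,T)$ if $G\ge F$ and $T'=G\circ T$. The order complex of this poset
is $\Sal(\M)$. If $\infty$ is an element of $\M$, the pairs with $F_\infty=+$
span a subcomplex $\dSal(\M)$. By \cite[\S4]{DF},
\begin{equation}\label{eq:decone}
\Sal(\M)\simeq S^1\times\dSal(\M).
\end{equation}

\subsection{Weighted arrangements}
Fix a torus $\T=(\C^*)^m$. A statement holds for \emph{almost all} $t\in\T$ if
it holds outside a finite union of torsion cosets of positive codimension.

A \emph{weighted arrangement} is an essential arrangement of real affine
hyperplanes, each labelled by a signed monomial $\pm t^\alpha$,
$\alpha\in\Z^m$. For each $t$, the weights are the monodromies of a rank one
local system $L$ on the complexified complement $U$. We write $H^*(U)$ for
$H^*(U,L)$, and likewise for subspaces and pairs. A \emph{vertex} is a
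zero-dimensional flat. We denote by $\tau_v$ the product of the weights of the
hyperplanes through a vertex $v$.

By the theorem of Budur and Wang quoted in the Introduction, each number
$\dim H^q(U)$ is constant for almost all $t$.

\subsection{Gluing along a pencil}
\label{subsec:glue}
Let $\A_j$ be finitely many essential affine arrangements in spaces $\R^{N_j}$.
Let $s_j$ be a real linear function on $\R^{N_j}$ which is non-constant on each
hyperplane of $\A_j$. Let $h_j$ be an increasing piecewise linear homeomorphism
of $\R$, extended to $\C$ by $h_j(a+ib)=h_j(a)+ib$. Choose a finite set
$S\subset\R$ containing $h_js_j(v)$ for all $j$ and all vertices $v$ of $\A_j$,
as well as the images of the break points of the $h_j$.

Over $B=\C\setminus S$, the map $h_js_j$ makes the complexified complement of
$\A_j$ into a fiber bundle, see \cite{FP}. Let $U$ be the fiber product of these
bundles over $B$. If all $h_j$ are linear, then $U$ is again an arrangement
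complement, as observed by Falk and Proudfoot \cite{FP}. In general we get an
oriented generalized parallel connection; compare \cite{HN}.

\begin{lem}\label{lem:glue}
There is an oriented matroid $\M$, of rank $2+\sum_j(N_j-1)$, such that
$\Sal(\M)\simeq S^1\times U$.
\end{lem}

\begin{proof}
Add to $\A_j$ the hyperplanes $h_js_j=b$, for $b\in S$. Take the cone, with
hyperplane at infinity $\infty=\{z=0\}$, and let $\LL_j$ be its set of
covectors. The hyperplanes indexed by $\bar S=S\cup\{\infty\}$ are pulled back
from lines in $\R^2$ by the map $\hat s_j=(s_j,z)$. The oriented matroid of
these lines does not depend on $j$. Each one-dimensional face of the cone is
sent by $\hat s_j$ into one of the lines. Since the closure of any face is
spanned by one-dimensional faces, $\hat s_j$ maps every face \emph{onto} a face
of the line arrangement.

Identify the ground sets along $\bar S$. Let $\LL$ be the set of sign vectors
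whose restriction to the $j$-th ground set lies in $\LL_j$ for every $j$. Then
$\LL$ contains $0$ and is closed under negation and composition. To check
elimination, take $F,G\in\LL$ and an element $e$ separating them, say in the
first ground set. Choose points $p_1\in F$, $q_1\in G$ in the first cone, and
let $r_1$ be the point where the segment between them meets $e$. For each $j$
there is a homeomorphism of $\R^2$, commuting with real scalars and preserving
sign vectors, from the first realization of $\bar S$ to the $j$-th. It takes
$\hat s_1(p_1)$, $\hat s_1(q_1)$, $\hat s_1(r_1)$ to vectors $a$, $b$,
$\alpha a+\beta b$, with $\alpha,\beta>0$. Lift $a,b$ to points $p_j\in F$,
$q_j\in G$, and put $r_j=\alpha p_j+\beta q_j$. The sign vectors of the $r_j$
agree on $\bar S$. Together they form an element of $\LL$ which vanishes at $e$
and equals $F\circ G$ at all elements not separating $F$ and $G$. So $\LL$ is
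the set of covectors of an oriented matroid $\M$.

Taking real and imaginary parts embeds $U$ as an open set in $R\times I$, where
\[
R=\{(x_j)\mid \text{all }h_js_j(x_j)\text{ are equal}\},\quad
I=\{(y_j)\mid \text{all }s_j(y_j)\text{ are equal}\}.
\]
As coordinates on $R$ we use the common value of the $h_js_j$, together with
linear coordinates complementary to each $s_j$. The sign vectors $F(x)$ of the
points $x\in R$ are exactly the covectors with $F_\infty=+$. All defining
functions are affine on each of the closed slabs into which $S$ cuts $R$. Hence
the faces of $R$ are convex polyhedra, $\M$ has rank $\dim R+1$, and the open
star $\bigcup_{G\ge F}G$ is star-shaped about any point of $F$.

For $y\in I$, the signs of the linear parts of the defining functions form a
covector $\sigma(y)$ with $\sigma(y)_\infty=0$. A point $(x,y)$ lies in $U$ if
and only if $F(x)\circ\sigma(y)$ is a tope. So
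$(x,y)\mapsto(F(x),F(x)\circ\sigma(y))$ maps $U$ to the poset of $\dSal(\M)$.
The preimage of the set of elements $\le(F,T)$ is the open set
\[
\bigcup_{G\ge F}G\times I_G,\qquad
I_G=\{y\in I\mid \sigma(y)_e=T_e\text{ whenever }G_e=0\}.
\]
The sets $I_G$ are convex and contain $I_F$. Also, $I_F$ is not empty. Indeed,
if $x\in F$ and $x'\in T$, then the numbers $s_j(x'_j-x_j)$ have the same sign,
so suitable positive multiples of the $x'_j-x_j$ form a point $y^0\in I_F$.
Moving $y$ linearly to $y^0$ and then contracting the star, we see that the
preimage is contractible. By McCord's theorem \cite{Mc}, a map to a finite poset
with this property gives a weak equivalence with its order complex. Thus
$U\simeq\dSal(\M)$, and we conclude by \eqref{eq:decone}.
\end{proof}

\subsection{Generic pencils}
Let $U\subset\C^N$, $N\ge2$, be the complement of a weighted arrangement. A
linear function $s$ is \emph{generic} if it separates the vertices and is
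non-constant on every flat of positive dimension. Let $S$ be the set of its
values at the vertices, let $j\colon\C\setminus S\to\C$ be the inclusion, and
write $U_b=U\cap s^{-1}(b)$.

\begin{lem}\label{lem:pencil}
Suppose that $s$ is generic, that $\tau_v\ne1$ for all vertices $v$, and that
$H^q(U)=0$ for $q<N-1$. Then $R^qs_*L=0$ for $q\ne N-1$, and
$R^{N-1}s_*L=j_*\FF$, where $\FF$ is the local system on $\C\setminus S$ with
stalks $H^{N-1}(U_b)$.
\end{lem}

\begin{proof}
If $b\notin S$, the hyperplane $s=b$ is transverse to all strata of the
projective closure of the arrangement, including those at infinity. By the
Lefschetz theorem \cite{HL}, $H^q(U_b)=H^q(U)=0$ for $q<N-1$. As $U_b$ is
affine, its cohomology is concentrated in degree $N-1$.

Let $v$ be a vertex, and $U^v$ the complement of the hyperplanes through $v$.
Since $\tau_v\ne1$, we have $H^*(U^v)=0$. By the first paragraph, the cohomology
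of $U^v_b$ lies in degree $N-1$. Scaling about $v$ shows that the monodromy
around $s(v)$ acts on it by the scalar $\tau_v$. Let $D$ be a small disc around
$s(v)$, and $b\in D\setminus S$. By excision,
$H^q(s^{-1}D,U_b)=H^q(U^v,U^v_b)=H^{q-1}(U^v_b)$. So the cohomology of
$s^{-1}D$ vanishes below degree $N-1$, and there is an exact sequence
\begin{equation}\label{eq:van}
0\to H^{N-1}(s^{-1}D)\to\FF_b\to H^{N-1}(U^v_b)\to H^N(s^{-1}D)\to0 .
\end{equation}
The monodromy acts trivially on the outer terms, and by $\tau_v\ne1$ on the
third. Hence the last term vanishes, and the first is the space of local
invariants.
\end{proof}

In particular, $H^{N-1}(U)=H^0(\C\setminus S,\FF)$. Moreover,
$H^N(U)=H^1(\C,j_*\FF)$ is the space of classes in $H^1(\C\setminus S,\FF)$ that
vanish on a punctured disc around each point of $S$.

\section{Hypergeometric examples}
\label{sec:examples}

Let $X=C_1\times\dots\times C_n$, where each $C_i$ is the complement in $\C$ of
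at least two real points, with non-constant weights. For almost all $t$, the
cohomology of $X$ is concentrated in degree $n$, where it equals
$\bigotimes_iH^1(C_i)$. We record only the order of the points and their
weights. Ordered real configurations form a convex set, so parallel transport
identifies the cohomology groups for different positions of the points,
canonically up to a scalar.

A \emph{deformation} $Y$ of $X$ is the complement of a weighted arrangement of
the following kind, in coordinates $(x,y_1,\dots,y_n)$. For each $i$, the points
of $C_i$ are replaced by real affine functions $y_{i,1}(x),y_{i,2}(x),\dots$,
whose values at $x=0$ are increasing. The hyperplane $y_i=y_{i,a}(x)$ gets the
weight of the corresponding point. We add a hyperplane $x=p$, of any weight, for
each \emph{crossing} $p$, that is, each value at which two functions with the
same index $i$ agree. We assume that there is at least one crossing.

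The coordinate $x$ makes $Y$ into a fiber bundle, with fiber $X$ over $0$. So
$H^q(Y)=0$ for $q<n$, and $H^n(Y)\subset H^n(X)$ is the space of monodromy
invariants. We call a non-zero vector $e=e(t)\in H^n(X)$ \emph{admissible} if
there is a deformation $Y$ such that $e$ spans $H^n(Y)$ for almost all $t$.

\begin{lem}\label{lem:tensor}
If $e$ and $e'$ are admissible for $X$ and $X'$, then $e\otimes e'$ is
admissible for $X\times X'$.
\end{lem}

\begin{proof}
Rescale $x$ in one of the two deformations so that they have no common crossing,
and take the fiber product over the $x$-line. A loop around a crossing acts on
only one of the two tensor factors. So the invariants are the tensor product of
the invariants.
\end{proof}

In the examples below, $u=t^\alpha$ is a non-constant monomial, and we assume
$u^4\ne1$. Let $C(u)$ be the line with three punctures of weights
$(-u,u^{-1},-u)$. Let $C^+(u)$ be the line with four punctures of weights
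$(-u,u^{-1},-u,u^{-1})$.

\begin{example}\label{ex:dihedral}
Place the punctures of $C(u)$ at $0,\kappa,1$. The groups $H^1(C(u))$ form a
rank two local system $\DD(u)$ on the $\kappa$-line minus $\{0,1\}$, that of a
Gauss hypergeometric equation. Its local monodromies have eigenvalues $1,-1$ at
$0$ and at $1$, and $u,u^{-1}$ at infinity. Let $M(u)$ be its stalk over the
interval $(0,1)$, and let $R_0,R_1$ be the monodromies around the two ends of the
interval. They are involutions. Choose $e_+\neq0$ with $R_1R_0e_+=ue_+$, and put
$e_-=R_1e_+$. This is a basis of $M(u)$, and
\begin{equation}\label{eq:refl}
R_1e_\pm=e_\mp,\qquad R_0e_\pm=u^{\pm1}e_\mp .
\end{equation}
In particular, $\DD(u)$ is irreducible.

For a family $y_1(x),y_2(x),y_3(x)$ of punctures of $C(u)$, respectively
$y_1(x),\dots,y_4(x)$ of punctures of $C^+(u)$, put
\[
\kappa=\frac{y_2-y_1}{y_3-y_1},\qquad\text{respectively}\qquad
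\kappa=\frac{(y_2-y_1)(y_4-y_3)}{(y_3-y_1)(y_4-y_2)} .
\]
A M\"obius transformation moves the punctures to $0,\kappa,1$, and $y_4$ to
$\infty$. It changes the multivalued function $\prod(y-y_a)^{\lambda_a}$
defining $L$ only by powers of the differences $y_a-y_b$. In the first case,
therefore, the groups $H^1$ form the local system $\kappa^*\DD(u)$, twisted by a
rank one system with signed monomial monodromies. In the second case, the product
of the weights is $1$, so $L$ extends across $y=\infty$. The groups $H^1$ then
have rank three, and the classes that extend across $y=\infty$ form a twist of
$\kappa^*\DD(u)$ of the same kind.

Thus $H^1(C(u))=M(u)$ and $H^1(C^+(u))\supset M(u)$. In a deformation, the
twists can be cancelled by the weights of the hyperplanes $x=p$. We assume from
now on that this has been done.
\end{example}

For $\e=\pm1$, put
\[
\Psi^\e=e_+\otimes e_-+\e\,e_-\otimes e_+,\qquad
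\Phi^\e_u=e_+\otimes e_++\e u\,e_-\otimes e_- .
\]
These four vectors are a basis of $\C^2\otimes\C^2$.

\begin{example}\label{ex:linear}
The vectors $\Psi^\pm$ and $\Phi^\pm_u$ are admissible for $C^+(u)\times C(u)$.

Deform the first factor by $(-1,x,1,2)$, so that $\kappa=(x+1)/(4-2x)$. Deform
the second by $(0,x+1,4-2x)$ or by $(0,3-3x,4-2x)$; its cross-ratio is then
$\kappa$ or $1-\kappa$. Multiply the weights of $x=-1$ and $x=1$ by $\e$. On
$M(u)\otimes M(u)$, the monodromy group is generated by $\e R_0\otimes R_0$ and
$\e R_1\otimes R_1$ in the first case, and by $\e R_0\otimes R_1$ and
$\e R_1\otimes R_0$ in the second. By \eqref{eq:refl}, it fixes $\Psi^\e$ in the
first case and $\Phi^\e_u$ in the second.

There are no other invariants. An invariant is a morphism from an irreducible
local system of rank two to the rank three system of the first factor. Its image
lies in the rank two subsystem, and Schur's lemma applies.
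\end{example}

\begin{example}\label{ex:fold}
The vectors $\Psi^\pm$ and $\Phi^\pm_{u^2}$ are admissible for
$C^+(u)\times C(u^2)$.

Deform the first factor by $(-1,x,1,x+2)$. The crossings are $-3,-1,1$, and the
resulting seven lines form a decone of the deleted $\mathrm B_3$ arrangement of
\cite{Su1}. Here $\kappa=(x+1)^2/4$. So the loops around $-3$, $-1$, $1$ act on
$M(u)$ by $R_0R_1R_0$, $\id$, $R_1$. Now
\[
R_0R_1R_0\,e_\pm=u^{\pm2}e_\mp ,
\]
which is the matrix of $R_0$ on $M(u^2)$. (This is a classical quadratic
transformation.) Deform the second factor by $(-3,x,1)$ or by $(-1,-x,3)$. The
same loops act on $M(u^2)$ by $R_0,\id,R_1$ in the first case, and by
$R_1,\id,R_0$ in the second. Multiply the weights of $x=-3$ and $x=1$ by $\e$.
The computation of Example~\ref{ex:linear} now applies, with $u^2$ in place of
$u$.
\end{example}

\begin{example}\label{ex:plane}
Let $X(u)=C^+(u)\times C^+(u)\times C(u^2)\times C(u)$. Its top cohomology
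contains the $16$-dimensional space
\[
E(u)=M(u)\otimes M(u)\otimes M(u^2)\otimes M(u).
\]
Pair factor $1$ with factor $3$, and $2$ with $4$. By Lemma~\ref{lem:tensor},
the products of one of $\Psi^\pm,\Phi^\pm_{u^2}$ in positions $(13)$ and one of
$\Psi^\pm,\Phi^\pm_u$ in positions $(24)$ are admissible. They form a basis of
$E(u)$. Single out the two basis vectors
\[
a=\Psi^+(13)\,\Psi^+(24),\qquad b=\Psi^+(13)\,\Psi^-(24),
\]
and let $P(u)$ be the quotient of $E(u)$ by the other fourteen.

Now pair $1$ with $4$, and $2$ with $3$. This gives two more admissible vectors,
\[
\Phi^+_u(14)\,\Phi^\e_{u^2}(23)
=e_{++++}+u\,e_{-++-}+\e u^2e_{+--+}+\e u^3e_{----}.
\]
The first and last terms vanish in $P(u)$, while $e_{-++-}$ and $e_{+--+}$
become $(a+b)/4$ and $(a-b)/4$. So the image is a non-zero multiple of
$(1+\e u)a+(1-\e u)b$. Put $f_0=(1+u)a$ and $f_1=(u-1)b$. We have found four
admissible vectors whose images in the plane $P(u)$ are non-zero multiples of
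\begin{equation}\label{eq:four}
f_0,\quad f_1,\quad f_0-f_1,\quad \mu(u)f_0-f_1,\qquad\text{where }\
\mu(u)=\Bigl(\frac{1-u}{1+u}\Bigr)^2 .
\end{equation}
The cross-ratio of these four lines depends on $u$.
\end{example}

\section{Linear dependence and jumps in cohomology}
\label{sec:jump}

We now turn admissible vectors into an oriented matroid.

\begin{prop}\label{prop:jump}
Let $e_1,\dots,e_k\in H^n(X)$ be admissible vectors, and suppose that
$t_1^{-1},\dots,t_m^{-1}$ occur among the weights of $X$. Then there are $\M$,
$q$, $d$ and an embedding $\iota$ of the form described in
Theorem~\ref{thm:univ} such that, for almost all $t$,
\[
\iota(t)\in V^q_d(\Sal(\M))\iff e_1,\dots,e_k\text{ are linearly dependent}.
\]
\end{prop}

The proof occupies the rest of this section.

\subsection{A common local system}
\label{subsec:common}
Let $Y_j$ be a deformation giving $e_j$, and $X_j\subset Y_j$ its fiber over
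$x=0$. Add to $X$ and to each $Y_j$ one more factor, a line with two fixed
punctures of weight $t_1^D$. Its first cohomology is one-dimensional, so linear
dependence is not affected. Every vertex lies on exactly one of the two new
hyperplanes. Hence, for $D$ large, all the monomials $\tau_v$ of $X$ and of the
$Y_j$ are non-constant. We still write $n$ for the number of factors. From now
on we consider only those $t$ for which all $\tau_v$ and all weights of $X$
differ from $1$, and each $e_j$ spans $H^n(Y_j)$.

For each $j$, choose a real linear function $s_j=c_0x+\sum c_iy_i$, generic for
both $Y_j$ and $X_j$. Let $S_j$ and $S_j'$ be the sets of its values at the
vertices of $X_j$ and of $Y_j$. We may assume that these sets are disjoint.
Taking $c_1\gg\dots\gg c_n>0$, we may also assume that $s_j$ orders the vertices
of $X_j$ lexicographically. Rescale the $y_i$ so that $c_1=\dots=c_n=1$.

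The positions of the punctures for which $s=\sum y_i$ orders the vertices
lexicographically form a convex set. Fix one such position for $X$. Let $S_0$ be
the set of values of $s$ at the vertices, and $B_0=\C\setminus S_0$.
Lemma~\ref{lem:pencil} gives a local system $\W$ on $B_0$, with stalks
$H^{n-1}(X_b)$, such that
\begin{equation}\label{eq:W}
H^0(B_0,\W)=0,\qquad H^n(X)\subset H^1(B_0,\W).
\end{equation}
As we move from $X_j$ to $X$ along a segment, the set $S_j$ moves to $S_0$ along
the real axis, without collisions. So any increasing homeomorphism of $\R$ taking
$S_j$ to $S_0$, extended to $\C$ as in \S\ref{subsec:glue}, identifies the local
system of $X_j$ with $\W$. This identification is compatible with the inclusion
in \eqref{eq:W}.

\begin{lem}\label{lem:irr}
The local system $\W$ has a non-trivial irreducible subsystem $\W_0$ with trivial
quotient $\W/\W_0$. The monodromy of $\det\W$ around $s(v)$ is $\tau_v$.
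\end{lem}

\begin{proof}
Exactly $n$ hyperplanes pass through a vertex $v$, so the third term of
\eqref{eq:van} is one-dimensional. Thus the local monodromy $\gamma_v$ is
diagonalizable, with eigenvalues $\tau_v,1,\dots,1$. It acts non-trivially on
exactly one composition factor of $\W$. We claim that this factor is the same for
all $v$. The lemma follows from the claim. Indeed, an irreducible subsystem $\W_0$
is non-trivial by \eqref{eq:W}, so it is this factor, and then every $\gamma_v$
acts trivially on $\W/\W_0$.

It is enough to treat two vertices $v,v'$ which differ in only one coordinate
$y_i$, where they are consecutive punctures. The generic complex linear functions
form a connected set, so we are free to change $s$ for this purpose. Take $s$
real with positive coefficients, that of $y_i$ being very small, and take $b$
between $s(v)$ and $s(v')$. The hyperplanes through $v$ bound a simplex
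$\Delta_v$ in the real part of $X_b$, and those through $v'$ bound a simplex
$\Delta_{v'}$. Both are chambers. Their closures meet only at the point where the
segment $vv'$ crosses $s=b$, and near that point they are opposite orthants.

By the Picard--Lefschetz formula of Pham \cite{Ph}, the image of $\gamma_v-1$ is
spanned by the class of $\Delta_v$, and its kernel is the annihilator of
$\Delta_v$ under the twisted intersection pairing. The same holds for $v'$. The
twisted intersection number of two opposite orthants is a non-zero multiple of
$\prod(1-w)^{-1}$, the product being over the weights $w$ of their walls
\cite{KY}. Therefore $(\gamma_v-1)(\gamma_{v'}-1)$ has non-zero trace. If
$\gamma_v$ and $\gamma_{v'}$ acted non-trivially on different composition
factors, this operator would be nilpotent.
\end{proof}

Let $r$ be the rank of $\W_0$, and $c$ that of $\W/\W_0$.

\begin{lem}\label{lem:const}
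For fixed integers $a\ge1$ and $b$, the number
$\dim H^0(B_0,\W^{\otimes a}\otimes(\det\W)^{b})$ is constant for almost all $t$.
So are $r$ and $c$.
\end{lem}

\begin{proof}
The $a$-fold fiber power of $X$ over $B_0$ is the complement of a weighted
arrangement, in which we give the hyperplane $s=s(v)$ the weight $\tau_v^b$. The
first number is the dimension of its cohomology in degree $a(n-1)$, so it is
constant for almost all $t$.

The rank $\ell=r+c$ of $\W$ is, up to sign, the Euler characteristic of $X_b$.
The dual $\W^\vee=\bigwedge^{\ell-1}\W\otimes(\det\W)^{-1}$ is a natural direct
summand of $\W^{\otimes(\ell-1)}\otimes(\det\W)^{-1}$. The dimensions of the
invariants in this summand and in its natural complement are upper semicontinuous
in $t$. Their sum is constant on the complement of finitely many torsion cosets,
which is connected, so both are constant there. Finally,
$c=\dim H^0(B_0,\W^\vee)$.
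\end{proof}

\subsection{Extensions}
By \eqref{eq:W}, each $e_j$ is the class of an extension of local systems on
$B_0$,
\[
0\to\W\to\KK_j\to\C\to0 .
\]
We want to find $\KK_j$ in the fiberwise cohomology of an arrangement. Add to
$Y_j$ a new coordinate $z$ and the two hyperplanes $z=0$ and $z=x$, both of weight
$-1$. Call the complement $\widetilde Y_j\subset\C^{n+2}$. Its vertices lie over
vertices of $Y_j$ or of $X_j$, so $s_j$ takes them to $S_j\cup S'_j$.

\begin{lem}\label{lem:ext}
Over $\C\setminus(S_j\cup S_j')$, the cohomology of the fibers of
$s_j\colon\widetilde Y_j\to\C$ is concentrated in degree $n+1$, where it forms a
local system $\widetilde\FF_j$. Under the identification of
\S\ref{subsec:common}, the largest subsystem of $\widetilde\FF_j$ with trivial
monodromy around all points of $S'_j$ is $\KK_j$.
\end{lem}

\begin{proof}
Consider first the projection of $\{(x,z)\mid z\ne0,\ z\ne x\}$ to the $x$-line,
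with weights $-1,-1$. Over $x\ne0$, the cohomology of the fiber is a line in degree
one, with monodromy $(-1)(-1)=1$. The preimage of a disc around $0$ is homotopy
equivalent to $(\C^*)^2$, and has no twisted cohomology. It follows that the direct
image of $L$ under $\widetilde Y_j\to Y_j$ is the extension by zero of $L$ from
$Y_j\setminus X_j$, placed in degree one. In other words, $\widetilde Y_j$ computes
the cohomology of the pair $(Y_j,X_j)$, shifted by one, and it does so over every
open subset of the $s_j$-line.

Apply Lemma~\ref{lem:pencil} to $X_j$ and to $Y_j$, and let $\FF_j$ be the local
system on $\C\setminus S'_j$ given by $Y_j$. Write a bar for the direct image of a
local system to $\C$. The long exact sequence of the pair shows that the only
non-zero direct image sheaf of $\widetilde Y_j$ is the middle term of an exact
sequence
\[
0\to\overline{\W}\to R^{n+1}s_{j*}L\to\overline{\FF}_j\to0 .
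\]
Up to sign, the connecting homomorphism
$H^0(\C,\overline{\FF}_j)\to H^1(\C,\overline{\W})$ is the restriction map
$H^n(Y_j)\to H^n(X_j)$. So the preimage of the constant subsheaf
$H^n(Y_j)\subset\overline{\FF}_j$ is an extension with class $\pm e_j$. On
$\C\setminus S_j$ it is a local system isomorphic to $\KK_j$.

Conversely, suppose that a subsystem of $\widetilde\FF_j$ has trivial monodromy
around $S'_j$. Its image in $\FF_j$ then has trivial monodromy around every point of
$\C$, and so lies in $H^n(Y_j)$.
\end{proof}

\subsection{Invariants in a tensor product}
Put
\[
\NN=\KK_1^{\otimes r}\otimes\dots\otimes\KK_k^{\otimes r}
\otimes\W^{\otimes(rc+1)}\otimes(\det\W)^{-(k+c)},
\]
and let $\NN_0\subset\NN$ be obtained by replacing each $\KK_j$ by $\W$.

\begin{lem}\label{lem:inv}
The vectors $e_1,\dots,e_k$ are linearly independent if and only if
$H^0(B_0,\NN)=H^0(B_0,\NN_0)$.
\end{lem}

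\begin{proof}
We regard local systems as representations of $\pi_1(B_0)$. Let $\KK$ be the
extension of $\C^k$ by $\W$ with classes $e_1,\dots,e_k$; it contains all the
$\KK_j$. By \eqref{eq:W}, the $e_j$ are independent if and only if $\KK$ has no
non-zero invariants. Each $e_j$ vanishes on a punctured disc around $s(v)$, so
$(\gamma_v-1)\KK=(\gamma_v-1)\W\subset\W_0$. Hence $\KK/\W_0$ is trivial, of
dimension $k+c$.

Suppose that the $e_j$ are independent. Let $G$ be the Zariski closure of the
monodromy group of $\KK$, and $G'$ the subgroup acting trivially on $\W_0$. A
standard argument determines $G'$. It is a $G$-stable linear subspace of
$\Hom(\KK/\W_0,\W_0)$. Since $\W_0$ is irreducible, $G'=\Hom(\KK/\KK',\W_0)$ for
some subspace $\KK'\supset\W_0$. The group $G/G'$ acts on $\KK'$, and it is
reductive, because it acts faithfully and irreducibly on $\W_0$. So $\W_0$ has a
complement in $\KK'$ consisting of invariants. Therefore $\KK'=\W_0$, and $G'$ is
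all of $\Hom(\KK/\W_0,\W_0)$.

Fix $j$ and a vector $p\in\KK_j\setminus\W$. For every $w\in\W_0$, the group $G$
now contains an element which sends $p$ to $p+w$, and fixes $\W$ and the other
$\KK_i$ pointwise. View a tensor in $\KK_j^{\otimes r}$ as a function of
$\xi_1,\dots,\xi_r\in\KK_j^\vee$. If it is fixed by these elements, then it does
not change when we add $\xi_a(w)$ to $\xi_a(p)$ for all $a$, keeping the
restrictions $\xi_a|_\W$ fixed. For generic $\xi_a$, the map
$w\mapsto(\xi_1(w),\dots,\xi_r(w))$ takes $\W_0$ onto $\C^r$. So the function does
not depend on the $\xi_a(p)$, and the tensor lies in $\W^{\otimes r}$. Doing this
for each $j$, we see that all invariants of $\NN$ lie in $\NN_0$.

Suppose now that the $e_j$ are dependent. Choose $p_j\in\KK_j$ for $j\le k$, and
$p_j\in\W$ for $k<j\le k+c$, which together give a basis of $\KK/\W_0$. Then
$\PP_j=\W_0+\C p_j$ is an extension of $\C$ by $\W_0$, with some class $\eta_j$. A
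non-zero invariant of $\KK$ gives a relation $\sum a_j\eta_j=0$. By \eqref{eq:W},
$a_j\ne0$ for some $j\le k$.

Each $\PP_j^\vee$ is an extension of $\W_0^\vee$ by $\C$. Therefore
$\W_0\otimes\bigotimes_j\PP_j^\vee$ contains an extension of
$\bigoplus_j\End(\W_0)$ by $\W_0$. The invariant $(a_j\id)_j$ of the quotient has
coboundary $\pm\sum a_j\eta_j=0$, so it lifts to an invariant $\nu$. Since
\[
\PP_j^\vee=\textstyle\bigwedge^r\PP_j\otimes(\det\W)^{-1}
\subset\PP_j^{\otimes r}\otimes(\det\W)^{-1},
\]
we may regard $\nu$ as an invariant of $\NN$. For $j\le k$ we have
$\bigwedge^r\PP_j\cap\W^{\otimes r}=\bigwedge^r\W_0$, which corresponds to the line
$\C\subset\PP_j^\vee$. As $a_j\ne0$ for one such $j$, the invariant $\nu$ does not
lie in $\NN_0$.
\end{proof}

\subsection{The oriented matroid}
We can now prove Proposition~\ref{prop:jump}. Let $r$ and $c$ be the values taken
for almost all $t$. Apply Lemma~\ref{lem:glue} to $r$ copies of each
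$\widetilde Y_j$ and $rc+1$ copies of $X$. For the copies of $X$, take $h=\id$. For
each copy of $\widetilde Y_j$, take an $h$ with $h(S_j)=S_0$ and with break points
in $S_j\cup S'_j$. Choose these maps so that the sets $h(S'_j)$, for all the
different copies, are pairwise disjoint. Let $S$ be the union of these sets and
$S_0$.

On the fiber product $U$, take the tensor product of the local systems of all the
factors and the pullback of $(\det\W)^{-(k+c)}$. Pull it back to
$\Sal(\M)\simeq S^1\times U$, and call the resulting character $\iota(t)$. All its
monodromies are signed monomials in $t$, so $\iota(t)=\rho\cdot\varphi(t)$ with
$\rho^2=1$. Among the monodromies are the $t_i^{-1}$, so $\iota$ is an embedding.

The cohomology of the fibers of $U\to B$ is concentrated in degree
\[
q=kr(n+1)+(rc+1)(n-1),
\]
and $\M$ has rank $q+2$. Hence $H^{q-1}(U)=0$, and
\[
H^q(\Sal(\M),\C_{\iota(t)})=H^0\Bigl(B,\ \bigotimes_j\widetilde\FF_j^{\otimes r}
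\otimes\W^{\otimes(rc+1)}\otimes(\det\W)^{-(k+c)}\Bigr),
\]
where each copy of $\widetilde\FF_j$ is transported by its own $h$. Consider one
copy. The normal subgroup of $\pi_1(B)$ generated by the loops around its set
$h(S'_j)$ acts trivially on all the other tensor factors. By Lemma~\ref{lem:ext},
its invariants in this factor are $\KK_j$. So the group above is $H^0(B_0,\NN)$.

By Lemma~\ref{lem:const}, $\dim H^0(B_0,\NN_0)$ takes a single value $d-1$ for
almost all $t$. By Lemma~\ref{lem:inv}, for these $t$ we have
$\dim H^0(B_0,\NN)\ge d$ if and only if the $e_j$ are dependent. This proves the
proposition. \qed

\section{Non-linear components}
\label{sec:nonlinear}

It remains to express polynomial equations as linear dependence. We use the
familiar device of writing a computation as a triangular linear system.

\begin{lem}\label{lem:encode}
Let $g_1,\dots,g_l$ be polynomials with integer coefficients in the functions
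$\mu(t^\alpha)$, $\alpha\ne0$. Then there is a list of admissible vectors, as in
Proposition~\ref{prop:jump}, which for almost all $t$ is linearly dependent if and
only if $g_1=\dots=g_l=0$.
\end{lem}

\begin{proof}
Let $X$ be a product of spaces $X(u_i)$ from Example~\ref{ex:plane}, indexed by a
finite set $J$ which we shall enlarge as we go. We include $t_1,\dots,t_m$ among
the $u_i$, so that the $t_i^{-1}$ occur as weights. Consider the products of basis
vectors of the $E(u_i)$ in which at least one factor is among the fourteen
discarded vectors. They are admissible, and they form a basis of the kernel of
$\bigotimes E(u_i)\to\bigotimes P(u_i)$. We shall append all of them to the list at
the end, so we may work in $\bigotimes P(u_i)$.

This space has a basis $f_A$, $A\subset J$, where $f_A$ has the factor $f_1$ in the
positions of $A$ and $f_0$ elsewhere. By \eqref{eq:four} and
Lemma~\ref{lem:tensor}, the following vectors are available, for distinct
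$i,j\notin A$:
\[
f_A,\qquad f_A-f_{A\cup i},\qquad \mu(u_i)f_A-f_{A\cup i},\qquad
f_A-f_{A\cup i}-f_{A\cup j}+f_{A\cup i\cup j}.
\]
When $J$ is enlarged, the vectors already chosen are tensored with $f_0$.

We assign values in $\C^l$, depending on $t$, to subsets $A$. To begin, $l$
subsets receive the standard basis vectors, and the list is empty. In each later
step, we add to the list an available vector in which exactly one subset has no
value yet, and that subset has coefficient $\pm1$. We give it the value for which
the added vector has value zero. Then the list stays linearly independent. Modulo
the list, the values identify the span of the $f_A$ used so far with $\C^l$.

Vectors of the first kind assign the value $0$, and those of the second kind copy a
value to an adjacent subset. We can copy the value of $A$ to any unused subset
$A'$: add a new index $i$, and walk from $A\cup i$ to $A'\cup i$ through subsets
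containing $i$. Vectors of the third kind, with a new index $i$, multiply a value
by any prescribed $\mu(t^\alpha)$. Vectors of the fourth kind form sums and
differences, once two values and $0$ have been placed at three corners of an unused
square. So after finitely many steps some subset $A$ has the value
$(g_1,\dots,g_l)$. Add $f_A$ to the list. The list is now dependent exactly when
this value is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
If a Laurent polynomial $f$ vanishes on $Z$, then so does $\bar f(t)=f(t^{-1})$.
The equations $f=\bar f=0$ are equivalent to $f+\bar f=f\bar f=0$. So $Z$ is cut
out by finitely many rational linear combinations of $1$ and the functions
$t^\alpha+t^{-\alpha}$, $\alpha\ne0$. For $u\ne-1$ we have
\[
u+u^{-1}=2\,\frac{1+\mu(u)}{1-\mu(u)} .
\]
Clearing denominators, we get polynomials $g_1,\dots,g_l$ as in
Lemma~\ref{lem:encode} such that, for almost all $t$, they vanish simultaneously if
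and only if $t\in Z$. Now apply that lemma and Proposition~\ref{prop:jump}.
\end{proof}

\begin{example}\label{ex:curve}
Let $Z\subset(\C^*)^2$ be the curve
\[
t_1+t_1^{-1}+t_2+t_2^{-1}=1 .
\]
As a quadratic equation in $t_2$, this has discriminant
$(t_1+t_1^{-1}-3)(t_1+t_1^{-1}+1)$, which is not a square. So $Z$ is irreducible.
Its equation is not a binomial, so it is not a translated subtorus.

Take $\M$, $q$, $d$, $\iota$ from Theorem~\ref{thm:univ}, and put
$V=V^q_d(\Sal(\M))$. The closed set $\iota^{-1}(V)$ contains a dense subset of $Z$
and is not the whole torus. Hence $Z$ is one of its irreducible components. If all
components of $V$ were translated subtori, the same would be true of
$\iota^{-1}(V)$. This proves the first assertion of Theorem~\ref{thm:main}, and the
second follows from \cite{BW}.
\end{example}

\begin{example}
Let $\lambda\ne0$ be an algebraic number which is not a root of unity. Let
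$Z\subset\C^*$ consist of the conjugates of $\lambda$ and their inverses. We obtain
a one-dimensional torsion coset which meets a characteristic variety of an oriented
matroid in a finite set, and this set contains the point with coordinate $\lambda$.
For a realizable oriented matroid, such a finite set consists of torsion points.
\end{example}

\section{Concluding remarks}

Our construction leaves several cases untouched.

\begin{question}
Is $V^1_d(\Sal(\M))$ a finite union of torsion cosets for every oriented matroid
$\M$?
\end{question}

This is a question about fundamental groups, and it is already of interest for
arrangements of pseudolines. We have made no attempt to minimize the rank of our
examples, and we do not know the least degree in which the structure theorem fails.

\begin{question}
Can a non-linear component pass through the trivial character?
\end{question}

The coset $\iota(\T)$ misses the trivial character, since the hyperplanes $z=0$ and
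$z=x$ have weight $-1$. Signs also enter the weights of $C(u)$, where they make the
local monodromies $R_0$ and $R_1$ into involutions.

\begin{question}
Does the structure theorem hold for supersolvable oriented matroids?
\end{question}

The deformations of \S\ref{sec:examples} are supersolvable, but we glue them along
generic pencils, and the argument does not preserve this property. By \cite{Mu}, a
supersolvable counterexample would have an aspherical Salvetti complex.

\end{document}
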